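\documentclass[11pt]{amsart}
\usepackage{amssymb,fullpage}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem*{corollary}{Corollary}
\newcommand{\fq}{\mathbb F_q}
\newcommand{\E}{\mathbb E}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cT}{\mathcal T}
\newcommand{\fa}{\mathfrak A}
\newcommand{\fb}{\mathfrak B}
\newcommand{\fe}{\mathfrak E}
\newcommand{\fm}{\mathfrak M}
\newcommand{\av}[1]{\langle #1\rangle}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Pic}{Pic}

\title{Sums of quotients of $L$-functions over function fields near the critical line}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We average quotients of $L$-functions over the quadratic extensions of genus $m$
of an arbitrary global function field, in any characteristic. For up to three
factors in the numerator we obtain the main term predicted by the Ratios
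Conjecture. For a quotient of two $L$-functions at real points, our formula is
asymptotic as soon as the argument $t$ of the denominator satisfies
$m(t-1/2)\to\infty$. We also show that the conjecture is false in its usual range
for three factors in the denominator, and that its power-saving error term
already fails for two.
\end{abstract}
\maketitle

\section*{Introduction}

Averages of quadratic $L$-functions originate in Gauss's study of mean class
numbers. Averages of their quotients enter Schmidt's count of quadratic points of
bounded height \cite{Sch}, and Thunder \cite{Th} treated the corresponding sums
over an arbitrary global function field. He found asymptotic formulas for the sums
of $L_F(q^{-s})L_F(q^{-t})$, $L_F(q^{-s})/L_F(q^{-t})$ and
$1/(L_F(q^{-s})L_F(q^{-t}))$ over the quadratic extensions $F$ of genus $m$. In
his theorems each argument in a denominator has real part greater than $1$. Each
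argument in a numerator has real part greater than $3/4$, or greater than $1/2$ in
characteristic two.

The Ratios Conjecture of Conrey, Farmer and Zirnbauer \cite{CFZ}, adapted to
function fields by Andrade and Keating \cite{AK}, predicts much more. It gives a
formula for every quotient, with a power-saving error, whenever the arguments in
the denominator satisfy $\Re(t)-1/2\gg1/m$; see \cite[Conjecture 1.2]{BFK}. We
prove part of this prediction over every function field, and we disprove another
part.

Fix a global function field $K$ with field of constants $\fq$, genus $g$ and class
number $J_K$. For a place $v$ and a complex number $z$, put $|v|=q^{\deg v}$ and
$z_v=z^{\deg v}$. The zeta function of $K$ is
\[
Z(u)=\prod_v(1-u_v)^{-1}=\frac{L_K(u)}{(1-u)(1-qu)},
\]
and $L_F$ is defined in the same way. Let $\mathcal F$ be the set of quadratic
extensions of $K$ with genus $m$ and field of constants $\fq$. Set
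\[
N=2m-2g,\qquad \mathcal N=\frac{2J_Kq^{3-5g}}{(q-1)Z(q^{-2})}\,q^{2m},\qquad
\av f=\frac1{\mathcal N}\sum_{F\in\mathcal F}f(F).
\]
We have $\#\mathcal F\sim\mathcal N$ by \cite[Proposition 7]{Th}. Given
$s_1,\dots,s_a$ and $t_1,\dots,t_b$, write $x_i=q^{1/2-s_i}$, $y_j=q^{1/2-t_j}$ and
\[
\cL_F(z)=\frac{L_F(q^{-1/2}z)}{L_K(q^{-1/2}z)},\qquad
\Phi(x;y)=\frac{\cL_F(x_1)\cdots\cL_F(x_a)}{\cL_F(y_1)\cdots\cL_F(y_b)}.
\]
Let $X_v$ be independent random variables, equal to $0$ with probability
$1/(|v|+1)$ and otherwise equally likely to be $1$ or $-1$. Let $G$ be the
meromorphic continuation (see Lemma 1) of
\[
G(x;y)=\prod_v\E\left[\frac{\prod_j(1-X_v|v|^{-1/2}y_{j,v})}
{\prod_i(1-X_v|v|^{-1/2}x_{i,v})}\right].
\]
For $I\subseteq\{1,\dots,a\}$ put
\[
R(x;y)=\sum_{J\subseteq I}G(x^J;y)\prod_{i\in J}x_i^N,
\]
where $x^J$ is obtained from $x$ by inverting the $x_i$ with $i\in J$. When
$I=\{1,\dots,a\}$, this is the conjectured main term. We measure errors against
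\[
\cM(x;y)=\exp\sum_{n\le N}\frac{\sigma_n^2+\sigma_{2n}}{2n},\qquad
\sigma_n=\Re\Big(\sum_ix_i^n-\sum_jy_j^n\Big).
\]
Finally, put $\beta_j=\min\{1,\Re(t_j)-1/2\}$ and
$\beta=\min\{1,\beta_1,\dots,\beta_b\}$. Our hypothesis on the arguments is
\[
\Re(s_i)\ge1/2,\qquad \Re(t_j)>1/2,\qquad \beta_1\cdots\beta_b\ge\epsilon/N.\tag{1}
\]
The first condition costs nothing, because of the functional equation. Under (1),
both $\cM$ and $1/\cM$ are at most $N^{O(1)}$. Throughout, $m$ is large and
$0<\epsilon<1/40$.

\begin{theorem}
Suppose $a\le3$ and (1) holds. Choose $s_0\in[1/2+\epsilon,3/4]$ at distance at
least $\epsilon$ from every $\Re(s_i)$, and let $I=\{i:\Re(s_i)<s_0\}$. Then
\[
\av{\Phi(x;y)}=R(x;y)+O\big(\cM(x;y)\,q^{-(2-a/2-\epsilon)\beta N}+q^{-\delta N}\big),
\]
where $\delta>0$ and the implicit constant depend only on $K$, $b$ and $\epsilon$.
\end{theorem}

\begin{theorem}
For all $a$ and $b$, hypothesis (1) implies $\av{|\Phi(x;y)|}\ll\cM(x;y)$, with an
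implicit constant depending only on $K$, $a$, $b$ and $\epsilon$.
\end{theorem}

For $b=1$, hypothesis (1) covers the whole conjectured range. For larger $b$ it
does not, and the next theorem shows that some restriction is unavoidable.

\begin{theorem}
Fix $a\ge0$ and real $s_1,\dots,s_a\in(1/2,3/4)$, and take $I=\{1,\dots,a\}$.

(i) Let $K$ be separable of degree $e$ over $\fq(T)$, and let $2e/b<\theta\le1$.
If $q$ is even, assume that $b$ is even. For infinitely many $m$ there are $t_j$
with $\Re(t_j)=1/2+N^{-\theta}$, real if $q$ is odd, such that
\[
\av{\Phi(x;y)}\ge q^{(b\theta/(2e)-1-o(1))N},\qquad\text{whereas}\qquad R(x;y)\ll N^{O(1)}.
\]

(ii) Let $K=\fq(T)$, $b=2$ and $A>0$. For infinitely many $m$ there are $t_1,t_2$
with real part $1/2+A/N$ such that $|\av{\Phi(x;y)}-R(x;y)|\ge q^{-2AN}$.
\end{theorem}

So over $\fq(T)$ with $q$ odd, the conjecture gives the wrong order of magnitude
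for every $b\ge3$. For $b=2$, no fixed power saving holds throughout its range.

The following case of Theorem 1 extends Theorem 2 and Corollary 2 of \cite{Th}
toward the critical line. Let $\Gamma(s,t)$ be the continuation of
$\prod_v\big(1+\frac{|v|}{|v|+1}\cdot\frac{|v|^{-2s}-|v|^{-s-t}}{1-|v|^{-2s}}\big)$.

\begin{corollary}
Let $1/2\le s\le2/3$ and $t=1/2+\beta$ with $\epsilon/m\le\beta\le1$. Then
\begin{align*}
\sum_{F\in\mathcal F}\frac{L_F(q^{-s})}{L_F(q^{-t})}
&=\mathcal N\,\frac{L_K(q^{-s})}{L_K(q^{-t})}\Big(\Gamma(s,t)+q^{(1/2-s)N}\Gamma(1-s,t)
+O(q^{-(3-\epsilon)m\beta}+q^{-\delta m})\Big),\\
\sum_{F\in\mathcal F}\frac1{L_F(q^{-t})}
&=\frac{\mathcal N}{L_K(q^{-t})}\Big(1+O(q^{-(4-\epsilon)m\beta}+q^{-\delta m})\Big).
\end{align*}
\end{corollary}

The closest earlier results concern the hyperelliptic ensemble over $\fq(T)$ with
$q$ odd, to which our theorems also apply (see the end of \S5). Bui, Florea and
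Keating \cite{BFK} treat $a=b\le3$ for $\beta\gg m^{-1/(2b)+\epsilon}$, whereas (1)
allows $\beta\gg m^{-1/b}$. For $\Re(s_i)=1/2$ and small $\beta$, their three error
terms are roughly $q^{-3m\beta}$, $q^{-m\beta/2}$ and $q^{-m\beta/6}$. Ours are
roughly $q^{-3m\beta}$, $q^{-2m\beta}$ and $q^{-m\beta}$. Florea \cite{F2} treats
$a=0$ for $\beta\gg m^{-1/b+\epsilon}$, with error roughly $q^{-m\beta}$. She asks
for the range $\beta\gg(\log m)/m$ for all negative moments. Theorem 1 supplies
this for $b=1$, and Theorem 3 rules it out for $b\ge3$. Second and third moments
are evaluated in \cite{F1}. Building on \cite{BDPW,MPPR}, Wang \cite{Wa} handles
all $a$ and $b$ when $q$ is odd and large and $\beta$ exceeds a positive constant
depending on $q$. Conjectures in characteristic two are formulated in \cite{Ma}.
For the Riemann zeta function, on RH, Bui, Florea and Heycock \cite{BFH} prove
sharp bounds down to shifts of size $1/\log T$ for negative moments of order less
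than one, and Ye \cite{Ye} applies their work to ratios. The case $b=1$ of
Theorem 2 has the borderline order one.

We leave three questions open. When $b=1$ and $\beta\asymp1/m$, we obtain only an
upper bound. When $K=\fq(T)$ and all $\beta_j=m^{-\theta}$, we do not decide whether
the asymptotic formula holds for $1/b<\theta\le2/b$. For $a\ge4$ our only positive
result near the critical line is Theorem 2.

Section 1 deals with Euler products. Section 2 proves a duality for quadratic
characters that takes the same form in all characteristics. It counts characters by
class field theory, as in \cite{Wr}. In odd characteristic it is a form of the
Poisson summation of \cite{S1,F1} and of the functional equation in \cite{FF}.
Section 3 deduces large value estimates that lose nothing in the exponent. These
replace the large sieve used in \cite{F2}, and the recursion behind them is modelled
on \cite{HB}. Section 4 concerns clusters of zeros, whose importance for negative
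moments was stressed in \cite{BK}. Section 5 proves the theorems. It uses the
method of Soundararajan \cite{S2} and Harper \cite{Ha} for the upper bound, and it
truncates the denominator as in \cite{BFK}.

We use class field theory, Weil's Riemann hypothesis, the functional equation
$Z(u)=(qu^2)^{g-1}Z(1/(qu))$ and the count $q^n/n+O(q^{n/2}/n)$ of places of degree
$n$ without further comment (see \cite{Ro}). Capital German letters denote effective
divisors. The symbol $\oint$ denotes the mean value over a circle, and $C$ denotes
a positive constant that may change from line to line.

\begin{lemma}
Let $\Delta$ be a fixed non-zero polynomial, and let $f$ be holomorphic on the closed
polydisc of radius $1/N$ about $x$. Then $f(x)\ll N^{\deg\Delta}\max|\Delta f|$, the
maximum being taken over the polydisc.
\end{lemma}

\begin{proof}
Fix a unit vector $\mathbf e$ at which the top homogeneous part of $\Delta$ is not
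zero, and restrict to the points $x+z\mathbf e/N$. As a polynomial in $z$, $\Delta$
has leading coefficient $\gg N^{-\deg\Delta}$. By Jensen's formula,
$\oint_{|z|=1}\log|\Delta|$ is at least the logarithm of the modulus of this
coefficient. Now use $\log|f(x)|\le\oint_{|z|=1}\log|f|$.
\end{proof}

\section{Euler Products and the Main Term}

Let $\chi_F(v)$ be $1$, $-1$ or $0$ according as $v$ splits, is inert or ramifies in
$F$. Then
\[
\cL_F(z)=\prod_v(1-\chi_F(v)|v|^{-1/2}z_v)^{-1}=\prod_\omega(1-\omega z)=z^N\cL_F(1/z),
\]
where $\omega$ runs over $N$ numbers of modulus one. In particular $\cL_F(z)>0$ for
$0\le z<1$.

We also regard $X_v$ as an indeterminate of degree $\deg v$, and we put
$X_\fa=\prod_vX_v^{\ord_v\fa}$. A polynomial $P=\sum P_\fa X_\fa$ becomes a function
on $\mathcal F$ on setting $X_v=\chi_F(v)$. For instance, let
$\pi_n=nq^{-n/2}\sum_{\deg v=n}X_v$ and $p_n=\sum_\omega\omega^n$. Then
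\[
-p_n=q^{-n/2}\sum_{\deg v\mid n}\deg(v)\chi_F(v)^{n/\deg v}=\pi_n+O(1).\tag{2}
\]
Likewise, $\Phi(x;y)$ is a power series in $x$ and $y$ whose coefficients are
polynomials in the $X_v$.

Put $\Pi(y)=\prod_{j<j'}(1-y_jy_{j'})$ and
\[
\Delta(x)=\prod_{i\le i'}(1-x_ix_{i'})\prod_{i<i'}(x_i-x_{i'}).
\]
This is the symplectic Weyl denominator. Multiplying by it amounts to the expansion
in symplectic characters used in \cite{BDPW,Wa}. It has degree $2a$ in each variable,
and $\Delta(x)=\Delta(x^J)\prod_{i\in J}(-x_i^{2a})$. Hence
\[
\Delta(x)R(x;y)=\sum_{J\subseteq I}(\Delta G)(x^J;y)\prod_{i\in J}(-x_i^{N+2a}).\tag{3}
\]

\begin{lemma}
The function $\Delta\Pi G$ is holomorphic for $|x_i|,|y_j|<q^{1/4}$. Let $x$ and $I$
be as in Theorem 1, with any $a$, and let $|y_j|\le q^{1/8}$. Then $\Pi R$ is
holomorphic on the polydisc of radius $1/N$ about $x$, and $\Pi(y)R(x;y)\ll N^{O(1)}$.
\end{lemma}

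\begin{proof}
Suppose all variables have modulus at most $q^\theta$, where $0\le\theta<1/4$. Odd
powers of $X_v$ have mean zero, so the Euler factor of $G$ is
\[
1+|v|^{-1}\Big(\sum_{i\le i'}(x_ix_{i'})_v+\sum_{j<j'}(y_jy_{j'})_v
-\sum_{i,j}(x_iy_j)_v\Big)+O(|v|^{4\theta-2}).
\]
Thus $G$ is an absolutely convergent product times
$\prod_{i\le i'}Z(x_ix_{i'}/q)\prod_{j<j'}Z(y_jy_{j'}/q)\prod_{i,j}Z(x_iy_j/q)^{-1}$.
The first claim follows, since $Z$ has no zero in $|u|<q^{-1/2}$.

By (3), $\Delta\Pi R$ is holomorphic and bounded on the polydisc. By the choice of
$s_0$, the only components of $\Delta=0$ that can meet it are of two kinds:
$x_i=x_{i'}$ with $i,i'$ both in $I$ or both outside $I$, and $x_ix_{i'}=1$ with
$i\le i'$ both in $I$. Now (3) changes sign under transpositions that preserve $I$.
It is multiplied by $-x_i^{-N-2a}$ when $x_i$ is inverted with $i\in I$, and $N$ is
even. So (3) vanishes on all these components. As $\Delta$ is square-free, $\Pi R$ is
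holomorphic, and Lemma 0 gives the bound.
\end{proof}

Fix a large constant $C_0$ depending on $K$. Let $\mathcal H$ be the set of
multiplicative functions $h$ on effective divisors with
\[
|h(iv)|\le C_0,\qquad\Big|\sum_{\deg v=n}h(v)\Big|\le C_0Nq^{n/2}
\]
for all $i$, $v$ and $n$. By (2), it contains every $\chi_F$. Put
$h(P)=\sum P_\fa h(\fa)$ and $\|P\|=\sup_{h\in\mathcal H}|h(P)|$. The set
$\mathcal H$ is stable under multiplication by $z^{\deg\fa}$ for $|z|=1$, so each
homogeneous part of $P$ has norm at most $\|P\|$.

\begin{lemma}
Fix $0<\nu\le1/8$. For $h\in\mathcal H$ and $|x_i|,|y_j|\le q^{-\nu}$, the power
series $h(\Phi(x;y))$ converges and is uniformly $\ll q^{o(N)}$.
\end{lemma}

\begin{proof}
Its Euler factor is
$1+h(v)|v|^{-1/2}(\sum_ix_{i,v}-\sum_jy_{j,v})+O(|v|^{-1-2\nu})$. Ordered by degree,
the product converges locally uniformly in the unit polydisc. The logarithm of its
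modulus is at most $C+C\sum_nq^{-\nu n}\min\{q^{n/2},N\}\ll N^{1-2\nu}$.
\end{proof}

\section{A Duality for Quadratic Characters}

Let $\mathcal X$ be the set of idele class characters $\psi$ of $K$ with $\psi^2=1$,
and let $c(\psi)$ be the degree of the conductor, which is even. We set $\psi(v)=0$
at ramified places. The two characters $1$ and $(-1)^{\deg}$ are called
\emph{constant}. By the Hurwitz formula, the $\chi_F$ with $F\in\mathcal F$ are
exactly the $\psi$ with
\[
c(\psi)=c:=N+2-2g.
\]
When $q$ is even, we adjoin to $\mathcal X$ two copies of a non-constant symbol
$\psi_0$, with $\psi_0(v)=0$ for all $v$ and $c(\psi_0)=2-2g$. It stands for the
inseparable quadratic extension, and it makes the next result independent of the
characteristic.

Put $w=qu^2$ and $\tilde u=1/(qu)$. For $\fa$ of even degree, define
\[
A_\psi=Z(u^2)u^{c(\psi)}\psi(\fa)\prod_{v\mid\fa}(1-u_v^2),\qquad
B_\psi=w^{g-1}Z(\tilde u^2)\tilde u^{c(\psi)}\prod_{v\mid\fa}\gamma_v,
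\]
where
\[
\gamma_v=\begin{cases}\psi(v)|v|^{1/2}u_v(1-\tilde u_v^2)&\text{if $\ord_v\fa$ is odd,}\\
1-w_v+\psi(v)^2(w_v-|v|^{-1})&\text{if $\ord_v\fa$ is even.}\end{cases}
\]
The two constant characters give the same terms, $A_1$ and $B_1$.

\begin{proposition}
The series $\sum_{\psi\in\mathcal X}A_\psi$ and $\sum_{\psi\in\mathcal X}B_\psi$ are
the Laurent expansions at $u=0$ and $u=\infty$ of one rational function
$\Lambda(\fa,u)$. Moreover, $\Lambda^\circ=\Lambda-2A_1-2B_1$ is a Laurent polynomial.
\end{proposition}

\begin{proof}
We may assume $\fa=\fb+2\fe$, with $\fb$ and $\fe$ square-free and coprime. Let
$\Sigma(\fb)$ be the set of $\eta\in K^\times/K^{\times2}$ whose divisor is congruent
to $\fb$ modulo $2$. It is empty or a coset of $\Sigma(0)$, a group of order
$\gcd(2,q-1)\,\#\Pic(K)[2]$.

Let $\fm$ be prime to $\fa$. Write $C_\fm$ for the ray class group modulo $\fm$ and
$U_\fm$ for the group of units modulo $\fm$, both taken modulo squares. Each
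$\eta\in\Sigma(\fb)$ has an image in $U_\fm$, and there is an exact sequence
\[
\Sigma(0)\to U_\fm\to C_\fm\to\Pic(K)/2\to0.
\]
The last group has order $2\,\#\Pic(K)[2]$. The class of $\fa$ in $C_\fm$ is trivial
exactly when some $\eta\in\Sigma(\fb)$ has trivial image. In that case such $\eta$
form a coset of the kernel of the first map. By orthogonality,
\[
\sum_{\psi\in\widehat{C_\fm}}\psi(\fa)=\gcd(2,q)\,\#U_\fm\cdot
\#\{\eta\in\Sigma(\fb):\eta\text{ is trivial in }U_\fm\}.
\]
Multiply by $u^{\deg\fm}$ and sum over $\fm$. On the left, each $\psi$ gets the weight
$u^{c(\psi)}\prod_{v\nmid\fa}(1-u_v)^{-1}$. On the right, the sum for each $\eta$
factors over the places $v\nmid\fa$, and we compute the factors.

If $q$ is odd, then $\#U_{kv}=2$ for $k\ge1$, and $\eta$ is trivial there exactly when
$\chi_\eta(v)=1$. Here $\chi_\eta$ is the character of $K(\sqrt\eta)$. If $q$ is even,
the squares are the power series with only even exponents. So
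$\#U_{kv}=|v|^{\lfloor k/2\rfloor}$, and $\eta$ is trivial exactly when
$\lfloor k/2\rfloor\le r_v$, where $2r_v=\ord_v(d\eta/\eta)$. In both cases the factor
at $v$ is $(1+u_v)\lambda_v(\eta,u)$, with
\[
\lambda_v(\eta,u)=\begin{cases}(1-\chi_\eta(v)u_v)^{-1}&\text{if $q$ is odd,}\\
\sum_{0\le i\le r_v}w_v^i&\text{if $q$ is even.}\end{cases}
\]
Therefore $\sum_\psi A_\psi$ is the expansion of
\[
\Lambda(\fa,u)=\gcd(2,q)\sum_{\eta\in\Sigma(\fb)}\prod_{v\nmid\fa}\lambda_v(\eta,u)
+\mathbf 1_{2\mid q,\ \fa=0}\;2u^{2-2g}Z(u^2).\tag{4}
\]

We claim that this function is rational and that
\[
\Lambda(\fb+2\fe,u)=w^{g-1+\frac12\deg\fb}\sum_{\fe'\le\fe}\Lambda(\fb+2\fe',\tilde u)
\prod_{v\mid\fe'}w_v\prod_{v\mid\fe-\fe'}(1-w_v).\tag{5}
\]
Consider a single $\eta$, with $\eta\ne1$ if $q$ is even. The product
$\Lambda_\eta(u)=\prod_{v\nmid\fb}\lambda_v(\eta,u)$ is rational and satisfies
$\Lambda_\eta(u)=w^{g-1+\frac12\deg\fb}\Lambda_\eta(\tilde u)$. For odd $q$ this is
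the functional equation of the $L$-function of $\chi_\eta$. For even $q$, the non-zero
differential $d\eta/\eta$ has simple poles along $\fb$. Hence
$\sum r_v\deg v=g-1+\frac12\deg\fb$, and
$\lambda_v(\eta,u)=w_v^{r_v}\lambda_v(\eta,\tilde u)$ gives the equation. In either
characteristic one checks directly that
\[
\lambda_v(\eta,u)^{-1}=w_v\lambda_v(\eta,\tilde u)^{-1}+1-w_v.
\]
So the term of $\eta$ in (4) satisfies (5).

For even $q$ and $\fb=0$, the remaining terms of (4) are
$2Z(w)\prod_{v\mid\fe}(1-w_v)$ and $\mathbf 1_{\fe=0}\,2u^{2-2g}Z(u^2)$. The right side
of (5) interchanges them, because $w_v(1-w_v^{-1})+1-w_v=0$ and
$w^{g-1}Z(1/w)=u^{2-2g}Z(u^2)$. This proves (5). Expanding its right side at
$\tilde u=0$ gives $\sum_\psi B_\psi$, since $w_v\tilde u_v^2=|v|^{-1}$.

It remains to examine the poles in $\mathbb C^\times$. They are simple, and they can
lie only at $w=1$, $u^2=q^{-2}$ or $u^2=1$. At $w=1$ we have $u=\tilde u$, and the
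poles of $A_1$ and $B_1$ cancel. If $\fb\ne0$ there are no other poles. Suppose
$\fb=0$, and write $Z(u)\sim\varrho/(1-qu)$ as $u\to1/q$, so that
$\varrho=J_Kq^{1-g}/(q-1)$. Near $u=\pm1/q$, both $\Lambda$ and $2B_1$ are asymptotic to
$2\varrho(1-q^2u^2)^{-1}\prod_{v\mid\fe}(1-|v|^{-1})$. This settles the case $\fe\ne0$.
If $\fa=0$, then $\Lambda^\circ(u)=w^{g-1}\Lambda^\circ(\tilde u)$. This symmetry
removes the poles at $u^2=1$ and excludes a simple pole at $w=1$.
\end{proof}

Taking $\fa=0$, we see that the only non-zero poles of $\sum_\psi u^{c(\psi)}$ in
$|u|\le1/q$ are simple poles at $\pm1/q$. Thus
\[
\#\{\psi\in\mathcal X:c(\psi)=n\}\ll q^n.\tag{6}
\]

Define a linear functional $\E_\xi$ on polynomials, multiplicative over distinct
places, by
\[
\E_\xi X_v^i=\frac{|v|^{-1/2}(\xi_v-\xi_v^{-1})}{1-\xi_v^2|v|^{-2}}\quad(i\text{ odd}),\qquad
\E_\xi X_v^i=\frac{1-|v|^{-1}}{1-\xi_v^2|v|^{-2}}\quad(i>0\text{ even}).
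\]
Note that $\E_{\pm1}=\E$. Let $\Omega(\xi)=Z(q^{-2})Z(\xi^2/q)/(\varrho Z(\xi^2/q^2))$.
Its only poles in $|\xi|\le q^{1/2}$ are at $\pm1$, where
$\Omega(\xi)\sim(1-\xi^2)^{-1}$. So for $1<r\le q^{1/2}$,
\[
\cT[P]:=\oint_{|\xi|=1/2}\Omega(\xi)\E_\xi[P]\xi^{-N}
=\E[P]+\oint_{|\xi|=r}\Omega(\xi)\E_\xi[P]\xi^{-N}.\tag{7}
\]

\begin{proposition}
If $P$ has degree at most $n\le2N$, then
$\av P=\cT[P]+O\big(N^Cq^{-3(2N-n)/8}\|P\|\big)$.
\end{proposition}

\begin{proof}
We may assume that $P$ is homogeneous of degree $n$. If $n$ is odd, twisting by
$(-1)^{\deg}$ and substituting $\xi\mapsto-\xi$ show that $\av P=\cT[P]=0$. Let $n$ be
even. For $\deg\fa=n$, Proposition 1 gives
\[
\sum_\psi\psi(\fa)u^{c(\psi)}=2+2B_1/A_1+\Lambda^\circ/A_1.
\]
We take the coefficient of $u^c$. The substitution $u=\xi/q$ and the functional
equation of $Z$ show that $2B_1/A_1$ contributes exactly $\mathcal N\,\cT[X_\fa]$.
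Writing $\Lambda^\circ=\sum_j\Lambda_j^\circ(\fa)u^j$, the last term contributes
\[
\sum_{j\le c}\Lambda_j^\circ(\fa)\oint_{|z|=q^{-1/4}e^{-1/N}}\frac{z^{j-c}}{Z(z^2)}\,h_z(\fa),
\qquad h_z(\fa)=\prod_{v\mid\fa}(1-z_v^2)^{-1}.
\]
On this circle $1/Z(z^2)\ll N^{2g}$, and $h_z(iv)$ is bounded and depends only on
$\deg v$. We estimate $S_j=\sum_\fa P_\fa h_z(\fa)\Lambda_j^\circ(\fa)$ in two ways.
A prime on a sum restricts it to non-constant $\psi$.

For $j\le n/2$, use the expansion $\Lambda^\circ=\sum'A_\psi-2B_1$ at $0$. Only
$c(\psi)\le c$ matters, and we extract the coefficient on $|u|=q^{-1}e^{-1/N}$.
For $j>n/2$, use the expansion $\Lambda^\circ=\sum'B_\psi-2A_1$ at $\infty$. Only
$c(\psi)\le n+2g$ matters, and we extract the coefficient on $|u|=e^{1/N}$.

Each term depends on $\fa$ through a multiplicative function, which we may set to zero
on all $iv$ of degree greater than $2N$. In the first case this function, times $h_z$,
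lies in $\mathcal H$. In the second case it does so after division by
$q^{\deg\fa/2}$. Indeed, the local values are bounded. The condition on
$\sum_{\deg v=k}h(v)$ follows from Weil's bound for non-constant $\psi$, and from
$h(v)\ll|v|^{-1/2}$ for the terms $B_1$ and $A_1$. With (6) we obtain
$S_j\ll N^C\min\{q^j,q^{n/2}\}\|P\|$. Finally,
$\sum_jq^{(c-j)/4}e^{(c-j)/N}\min\{q^j,q^{n/2}\}\ll q^{c/4+3n/8}$ and
$\mathcal N\asymp q^c$.
\end{proof}

\section{Large Values of Sums over Places}

\begin{lemma}
If $d\ge\log_qN$, $l\ge1$ and $(l+1)d\le c$, then $\av{\pi_d^{2l}}\le(CN)^l$.
\end{lemma}

\begin{proof}
Let $p\asymp q^d/d$ be the number of places of degree $d$, and put $B^2=pN/d$. For
non-constant $\psi$, let $k_j$ be $j!$ times the $j$th elementary symmetric function of
the $\psi(v)$ with $\deg v=d$. Put $S=k_1$ and $P_l=k_{2l}/B^{2l}$. If $p'$ of these
$\psi(v)$ are non-zero, then
\[
k_{j+1}=Sk_j-j\max\{0,p'-j+1\}k_{j-1}.
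\]
For $j\le2l$, the factor $j\max\{0,p'-j+1\}$ lies in $[0,2B^2]$. By induction,
$k_{j+1}/(Sk_j)\in[1/2,1]$ if $|S|\ge3B$, and $|k_j|\le(4B)^j$ otherwise. Hence
\[
P_l\ge-16^l,\qquad |P_l|\le(S/B)^2|P_{l-1}|+16^l,\qquad (S/B)^{2l}\le4^l|P_l|+9^l.\tag{8}
\]
Put $U_l(i)=\sum'_{c(\psi)\le2i}q^{-c(\psi)/2}|P_l(\psi)|$. We show by induction on $l$
that, for a suitable constant $C_1$,
\[
U_l(i)\le C_1^{l+1}q^i\qquad\text{for all real }i\ge(l+1)d/2.
\]
The case $i=c/2$ then proves the lemma, by (8) and $\pi_d^2\ll N(S/B)^2$. For $l=0$ the
claim follows from (6).

Let $l\ge1$ and $e=g-1+ld$. The polynomial $P_l$ is a combination of $X_\fa$ in which
$\fa$ is a sum of $2l$ distinct places of degree $d$. For all these $\fa$,
\[
A_1=A(w):=Z(w/q)(1-w^d/q^d)^{2l},\qquad B_1=w^eA(1/w).
\]
Since $l\le q^d$, the Taylor coefficients of $(1-w)A(w)$ and of its reciprocal have
bounded absolute sums. In particular $A$ has bounded coefficients. On $|w|=1/q$ we have
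$B_1\ll d\,4^lq^{-ld}$, because the pole at $w=1/q$ is cancelled. The value of $P_l$ at
the trivial character satisfies $0\le P_l(1)\le(Cq^d/N)^l$. So $P_l(1)B_1\ll C^l$ on
that circle.

Let $D(w)=\sum'P_l(\psi)(w/q)^{c(\psi)/2}$. By Proposition 1 and (5),
\[
AD=\Lambda^\circ+2P_l(1)B_1
\]
for a Laurent polynomial with $\Lambda^\circ(w)=w^e\Lambda^\circ(1/w)$. The coefficients
of $\Lambda^\circ$ of index at most $e/2$ are therefore $\ll U_l(e/2)+C^lq^{e/2}$. By
the symmetry, so are all its coefficients. Divide the identity by $(1-w)A$ and take the
coefficient of $w^{\lfloor i\rfloor}$. Since $|P_l|\le P_l+2\cdot16^l$, we get
\[
U_l(i)\ll U_l(e/2)+C^lq^i.
\]
For $c(\psi)\le e$, Weil's bound gives $S\ll\min\{p,Nq^{d/2}/d\}$, so
$(S/B)^2\ll q^{d/2}$. By (8) and the induction hypothesis,
\[
U_l(e/2)\ll q^{d/2}U_{l-1}\big((ld+g)/2\big)+16^lq^{e/2}\ll(C_1^l+16^l)q^{(l+1)d/2}.
\]
The implicit constants do not depend on $l$ or $C_1$, so the induction closes when $C_1$
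is large.
\end{proof}

\begin{proposition}
For each $0<\kappa<1$ there is an $M_0$ with the following property. Let $M=N/d\ge M_0$,
let $\log_qN\le d'<d$ with $d-d'\le(1+\log q)d/\log M$, and let
\[
Y=\sum_{d'<n\le d}\theta_n\pi_n/n,\qquad\theta_n\in[-1,1].
\]
Let $H$ be a polynomial in the $X_v$ with $\deg v\le d'$ that is non-negative when all
$X_v\in\{0,\pm1\}$. Suppose that $\E[H]\ge1$, that $\deg H\le NM^{-1/8}$, and that the
coefficients of $H$ have absolute sum at most $\exp(NM^{-1/8})$. Then
$\av H\le2\E[H]$, and
\[
\av{H\,\mathbf 1_{|Y|>V}}\le\E[H]\,(\kappa M/V^2)^M\qquad(0<V\le M).
\]
\end{proposition}

\begin{proof}
Both $\|H\|$ and $|\E_\xi[H]|$ on $|\xi|=q^{1/2}$ are at most $\exp(CNM^{-1/8})$. By (7)
and Proposition 2, $\cT[H]$ and $\av H$ are $\E[H]+O(q^{-N/4})$. This gives the first
claim. For the second, it suffices to find an integer $l\le M$ with
\[
\av{H(Y/M)^{2l}}\le\E[H](\kappa/M)^M.\tag{9}
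\]
Put $\eta=1/\log M$. We choose large constants $C_2$, $C_3$ and $M_0$, in that order.

Suppose first that $M>C_2N/\log^2N$, and take $l=\lfloor M\rfloor-2$. Then $H\le e^M$.
Lemma 3 and Minkowski's inequality give $\av{Y^{2l}}\le(C\eta^2N)^l\le(CM/C_2)^l$. This
proves (9) if $C_2$ is large in terms of $\kappa$.

Now suppose that $M\le C_2N/\log^2N$, and take $l=\lfloor(1-C_3\eta)M\rfloor$. Then
$HY^{2l}$ has degree at most $2N-C_3\eta N$. Write $Y=\sum\alpha_vX_v$, so that
$|\alpha_v|\le|v|^{-1/2}$ and $\sum\alpha_v^2\ll\eta$. For $h\in\mathcal H$ we have
$\sum\alpha_vh(v)\ll N^2$, so the Euler product $h(e^{\tau Y})$ is bounded on
$|\tau|=N^{-2}$. By Cauchy's estimate,
$\|Y^{2l}\|\le N^{CM}\le\exp(CC_2\eta N)$. If $C_3$ is large in terms of $C_2$,
Proposition 2 now gives $\av{HY^{2l}}=\cT[HY^{2l}]+O(1)$. As $H$ and $Y$ involve
different places,
\[
\cT[HY^{2l}]=\E[Y^{2l}]\,\cT[H]+\oint_{|\xi|=1}\Omega(\xi)\E_\xi[H]
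\big(\E_\xi[Y^{2l}]-\E[Y^{2l}]\big)\xi^{-N}.\tag{10}
\]
The integrand is regular at $\xi=\pm1$.

Let $|\xi|=1$ and $\rho=\min\{1,d|1-\xi^2|\}$. At each place, $\E_\xi$ is integration
against a complex measure on $\{0,\pm1\}$. We have
$\big|1-|v|^{-1}\pm|v|^{-1/2}(\xi_v-\xi_v^{-1})\big|=\big|1-\xi_v^2/|v|\big|$. It follows
that the modulus of this measure is the law of $X_v$ multiplied by the constant
$(1+|v|^{-1})\big|1-\xi_v^2/|v|\big|\big/\big|1-\xi_v^2/|v|^2\big|$. Since $H\ge0$,
\[
|\Omega(\xi)\E_\xi[H]|\ll\frac{\E[H]}{|1-\xi^2|}\exp\sum_{n\le d}\frac{1-\Re\,\xi^{2n}}n
\ll\E[H]\,\frac{1+d|1-\xi^2|}{|1-\xi^2|}\ll\E[H]\,\frac d\rho.\tag{11}
\]

For the places occurring in $Y$ we have $l/\eta\ll N\le|v|$ and $\sum|v|^{-2}\ll1/(Nd)$.
Let $|\tau|$ be a small constant times $(l/\eta)^{1/2}$, so that
$|\tau\alpha_v|\le1/10$ and $1\le|\tau|\le l$. We have
\[
\E_\xi e^{\tau\alpha_vX_v}=1+\E_\xi[X_v]\sinh(\tau\alpha_v)+\E_\xi[X_v^2](\cosh(\tau\alpha_v)-1).
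\]
Here $\E_\xi[X_v]\ll\rho|v|^{-1/2}$ and $\E_\xi[X_v^2]-\E[X_v^2]\ll\rho|v|^{-2}$. Divide by
the value at $\xi=1$ and take logarithms. The result is
$\tau\alpha_v|v|^{-1/2}(\xi_v-\xi_v^{-1})+O(\rho|\tau|^3|v|^{-2})$. Summing over $v$ gives
\[
\E_\xi e^{\tau Y}=\E[e^{\tau Y}]\exp\big(\tau\mu+O(\rho|\tau|/d)\big),\qquad
\mu=\sum_v\alpha_v|v|^{-1/2}(\xi_v-\xi_v^{-1})\ll\rho.
\]
The function $\E[e^{\tau Y}]$ is even in $\tau$ and has modulus at most $e^{Cl}$. Taking
even parts and applying Cauchy's estimate, we obtain
\[
\E[Y^{2l}]\le(C\eta M)^l,\qquad
|\E_\xi[Y^{2l}]-\E[Y^{2l}]|\le(C\eta M)^l(|\mu|^2+\rho/d).
\]
Parseval's identity gives $\oint|\mu|^2\ll1/d$, and the set where $\rho<1$ has measure
$O(1/d)$. Hence $\oint(d/\rho)(|\mu|^2+\rho/d)\ll1$. By (10) and (11),
\[
\av{H(Y/M)^{2l}}\le\E[H](C\eta/M)^l\le\E[H]\,(C\eta)^{M/2}e^{(C_3+1)M}M^{-M}.
\]
Since $\eta\le1/\log M_0$, this proves (9) when $M_0$ is large.
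\end{proof}

\section{Clusters of Zeros}

We first bound the effect of the zeros near a given point. For $|z|\le1$ put
\begin{gather*}
\varphi_d(z)=\frac1d+\frac2d\sum_{n\le d}\Big(1-\frac nd\Big)\Re z^n,\\
\varphi^*_d(z)=\frac1{d^3}\sum_{k\le d}k^2\varphi_k(z)
=\frac{d+1}{2d^2}+\sum_{n\le d}\frac{(d-n)(d-n+1)}{d^3}\Re z^n,\\
f_d(z)=\frac1d-\log|1-z|-\sum_{n\le d}\Big(1-\frac nd\Big)^2\frac{\Re z^n}n.
\end{gather*}
Thus $\varphi_d\ge0$ is the harmonic extension of the Fej\'er kernel, normalized by
$\varphi_d(1)=1$. The next lemma is an elementary substitute for the extremal majorants
of \cite{CC,BFK}.

\begin{lemma}
We have $f_d(z)\ge0$ for $|z|\le1$. For integers $2\le d\le D\le3d$ and $|z|<1$,
\[
f_d(z)\le\varphi_D(z)\log^+\frac1{d(1-|z|)}+C\varphi_d^*(z).
\]
\end{lemma}

\begin{proof}
We have $f_d=\alpha_0/2+\sum_{n\ge1}\alpha_n\Re z^n$, where $\alpha_n=(2d-n)/d^2$ for
$n\le d$ and $\alpha_n=1/n$ for $n\ge d$. The second differences
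$\delta_k=\alpha_{k-1}-2\alpha_k+\alpha_{k+1}$ are non-negative, with
$\sum\delta_k=d^{-2}$ and $\sum k\delta_k=2/d$. Hence
$f_d=\frac12\sum_k\delta_kk^2\varphi_k\ge0$. Moreover, $\frac12k^2\varphi_k(z)$ is the
real part of $\frac k2\cdot\frac{1+z}{1-z}-\frac{z(1-z^k)}{(1-z)^2}$, so
\[
f_d(z)\ll\frac{1+d(1-|z|)}{d^2|1-z|^2}.
\]
On the unit circle, $k^2\varphi_k(e^{i\theta})=\sin^2(k\theta/2)/\sin^2(\theta/2)$, and so
$\varphi^*_d(z)\gg(1+d|1-z|)^{-2}$. Compare with the Poisson kernel at $(1-1/d)z$. The
minimum principle then gives
\[
\varphi_d^*(z)\gg\frac{1+d(1-|z|)}{(1+d|1-z|)^2}\qquad(|z|\le1).
\]
This proves the lemma when $\lambda=d|1-z|\ge1$. When $\lambda<1$, we have
$f_d(z)\le\log(1/\lambda)+C$, $\varphi_D(z)\ge1-3\lambda$ and $\varphi_d^*(z)\gg1$. It
remains to note that $\lambda\log(1/\lambda)\le1$ and $\lambda\ge d(1-|z|)$.
\end{proof}

Very large clusters do occur. The following supersingular curves are classical. Zeros
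of high multiplicity of this kind also underlie the elliptic curves of large rank in
\cite{TS}.

\begin{lemma}
Let $k\ge2$ be a power of $2$ and put $Q=q^k$. Let $F_0=\fq(T,Y)$, where $Y^2=T^Q-T$ if
$q$ is odd and $Y^2+Y=T^{Q+1}$ if $q$ is even. Relative to the base field $\fq(T)$,
\[
\cL_{F_0}(z)=\big(1+(-1)^qz^{2k}\big)^\mu,\qquad 2k\mu=2g_{F_0}=2\lfloor Q/2\rfloor.
\]
\end{lemma}

\begin{proof}
The genus is $\lfloor Q/2\rfloor$, and the infinite place ramifies. So $-q^{n/2}p_n$ is
the sum over $\tau\in\mathbb F_{q^n}$ of the quadratic character of $\tau^Q-\tau$ if $q$
is odd, and of $(-1)^{\operatorname{Tr}\tau^{Q+1}}$ if $q$ is even. Here
$\operatorname{Tr}$ is the absolute trace.

Take $n=2k$. If $q$ is odd and $\tau\notin\mathbb F_Q$, then $(\tau^Q-\tau)^{Q-1}=-1$.
Since $(Q+1)/2$ is odd, $\tau^Q-\tau$ is a non-square, and $p_{2k}=Q-1$. If $q$ is even,
then $\tau^{Q+1}\in\mathbb F_Q$ has trace zero, and $p_{2k}=-Q$. In both cases
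$|p_{2k}|=2g_{F_0}$, so every $\omega$ satisfies $\omega^{2k}=-(-1)^q$.

Now take $0<n<2k$ and put $j=\gcd(n,k)$, so that $n/j$ is odd. If $q$ is odd, a
non-square of $\mathbb F_{q^j}$ remains a non-square in $\mathbb F_{q^n}$, and multiplying
$\tau$ by it changes the sign of the sum. If $q$ is even, then $\gcd(Q+1,q^n-1)$ divides
$q^j-1$, and hence $Q-1$. It is therefore $1$, and $\tau\mapsto\tau^{Q+1}$ is a
bijection. In both cases $p_n=0$. So the $2k$ possible values of $\omega$ occur equally
often.
\end{proof}

\section{Proofs of Theorems 1, 2 and 3}

We begin with the upper bound, which is needed for Theorem 1.

\begin{proof}[Proof of Theorem 2]
Let $\kappa$ be small, and let $M_0$ be large enough for Proposition 3 and for what
follows. The constants $C$ do not depend on $\kappa$ or $M_0$. Put
\[
d_0=\lfloor\tfrac12\log_qN\rfloor,\qquad M_k=N/d_k,\qquad
d_{k+1}=d_k+\lceil d_k/\log M_k\rceil,
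\]
and let $U$ be the last index with $M_U\ge M_0$. Then $d_k/d_{k-1}-1\asymp1/\log M_k$, so
an interval $[M,2M]$ contains $O(\log M)$ of the $M_k$.

For $1\le k\le U$, let $Y_k^*$ be the largest absolute value among the $4(a+b)$ sums
\[
\sum_{d_{k-1}<n\le d_k}\Big(\frac{d_k-n}{d_k-d_{k-1}}\Big)^e\Re(z^n)\frac{\pi_n}n,
\qquad e\in\{0,1,2,3\},\quad z\in\{x_1,\dots,x_a,y_1,\dots,y_b\}.
\]
For any polynomial $Q$ of degree at most $3$, it follows that
\[
\sum_{d_{k-1}<n\le d_k}Q(n)\Re(z^n)\frac{\pi_n}n\ll Y_k^*\max_{[d_{k-1},d_k]}|Q|.\tag{12}
\]
Call $F$ \emph{$u$-regular} if
\[
Y_k^*\le V_{k,u}:=M_k^{\max\{3/4,\ (1+d_k/d_u)/2\}}\qquad\text{for }1\le k\le u.
\]
The condition for $k$ holds automatically when $d_{k-1}<\log_qN$, since then
$Y_k^*\ll N^{1/2}$. Let $\mathcal F_u$ be the set of $F$ for which $u\le U$ is the largest
index of regularity. It is empty unless $d_u\ge\log_qN$. Fix such a $u$, put $D=d_u$ and
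$M=M_u$, and let $d$ be the largest $d_k\le D/2$. Then $D\le3d$.

We first bound $\Phi$ for $F\in\mathcal F_u$. The blocks with $d_k\le d$ satisfy
\[
\sum_{d_k\le d}\frac{d_k}DV_{k,u}=M\sum_{d_k\le d}M_k^{-1/4}\ll M^{3/4}\log M.
\]
For the other blocks, $V_{k,u}\ll Me^{-(u-k)/C}$ and $1-d_{k-1}/D\ll(u-k+1)/\log M$.
Use (2) and (12), and estimate the terms $n\le d_0$ by $\pi_n\ll q^{n/2}$. This gives
\[
\sum_\omega\varphi_D(\omega y_j)=M+O(M/\log M),\qquad\sum_\omega\varphi_d^*(\omega y_j)\ll M.
\]
By (1),
\[
\sum_j\log^+\frac1{d(1-|y_j|)}\le\log^+\frac1{d\prod_j(1-|y_j|)}\le\log M+C.
\]
Apply Lemma 4 at the points $\omega x_i$ and $\omega y_j$, and write
$\sigma_n'=(1-n/d)^2\sigma_n$. We find
\begin{align*}
\log|\Phi|&\le M\log M+CM-\sum_{n\le d}\sigma_n'\frac{p_n}n\\
&\le M\log M+CM+\sum_{n\le d}\Big(\sigma_n'\frac{\pi_n}n+\frac{\sigma_{2n}}{2n}\Big)
+C\sum_{\deg v\le d_0}\frac{1-X_v^2}{|v|}.
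\end{align*}
The second line comes from (2). The squares of places produce the last two sums, and
higher powers contribute $O(1)$. Ramified places of degree greater than $d_0$ also
contribute $O(1)$, because $\sum_{d_0<\deg v\le\log_qN}|v|^{-1}\ll1$ and only $O(N)$
places ramify.

Let $Y_k=\sum_{d_{k-1}<n\le d_k}\sigma_n'\pi_n/n$ and $l_k=2\lceil M_k^{4/5}\rceil$, and set
\[
H=\exp\Big(\sum_{n\le d_0}\sigma_n'\frac{\pi_n}n+C\sum_{\deg v\le d_0}\frac{1-X_v^2}{|v|}\Big)
\prod_{d_0<d_k\le d}\ \sum_{i\le l_k}\frac{Y_k^i}{i!}.
\]
We write the first factor, as a function on $\{0,\pm1\}$, as a product of quadratic
polynomials in the $X_v$. Taylor polynomials of $\exp$ of even degree are positive, so
$H>0$. The degree of $H$ and the logarithm of the absolute sum of its coefficients are
both $\ll N^{1/2}+\sum l_kd_k\ll NM^{-1/6}$. The $X_v$ are symmetric, so the $k$th factor
has mean between $1$ and $\E e^{Y_k}$. Using $\E e^{\alpha X_v}\le e^{\alpha^2/2}$, we get
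\[
1\le\E[H]\ll\exp\sum_{n\le d}\frac{\sigma_n^2}{2n}.
\]
On $\mathcal F_u$, (12) gives $|Y_k|\le CM_k^{3/4}\le l_k/10$. There the $k$th factor is
$e^{Y_k}(1+O(e^{-l_k}))$, and $\sum e^{-l_k}\ll1$. Extending the sums from $n\le d$ to
$n\le N$ costs a factor $M^C$. Altogether,
\[
|\Phi|\le\cM\,(CM)^M\,H/\E[H]\qquad\text{on }\mathcal F_u.\tag{13}
\]

If $u=U$, then $M\le2M_0$. By (13) and the first claim of Proposition 3, $\mathcal F_U$
contributes $O_{M_0}(\cM)$.

If $u<U$, then every $F\in\mathcal F_u$ has $Y_k^*>V_{k,u+1}$ for some $k\le u+1$, and
necessarily $d_{k-1}\ge\log_qN$. Also $d_{k-1}\ge d$, because $V_{k,u+1}=V_{k,u}$ when
$d_k\le d$. So $M/2\le M_k\le2M$, and Proposition 3 applies to $H$ and to each sum defining
$Y_k^*$. It gives
\[
\frac{\av{H\,\mathbf 1_{Y_k^*>V_{k,u+1}}}}{\E[H]}\ll\big(\kappa M_k^{-d_k/d_{u+1}}\big)^{M_k}
\le\kappa^{M/2}M_{u+1}^{-M_{u+1}}\le\kappa^{M/2}(C/M)^M,
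\]
since $M_{u+1}=M-O(M/\log M)$. There are $O(\log M)$ possible values of $k$. By (13),
$\mathcal F_u$ contributes at most $\cM(C\kappa^{1/2})^{M_u}$. Choose $\kappa$ with
$C\kappa^{1/2}\le1/2$ and sum over $u$.
\end{proof}

Theorem 1 needs one more lemma. Fix $y$ with $|y_j|\le1$. Let $P_{\mathbf n,n}$ be the
coefficient of $x_1^{n_1}\cdots x_a^{n_a}z^n$ in $\Delta(x)\Phi(x;zy)$.

\begin{lemma}
Suppose $a\le3$, all $n_i<N/2+a$, and $n\le(2-a/2-\epsilon/4)N$. Then
$\av{P_{\mathbf n,n}}=\E[P_{\mathbf n,n}]+O(q^{-\epsilon N/20})$.
\end{lemma}

\begin{proof}
Let $\nu=\epsilon/100$. The polynomial $P_{\mathbf n,n}$ has degree at most
$(2-\epsilon/4)N+9$. By Lemma 2 and Cauchy's estimate, its norm is $\ll q^{2\nu N+o(N)}$.
So the error in Proposition 2 is acceptable.

It remains to bound the integral in (7), for which we take $r=q^{1/4}$. For
$|x_i|,|z|\le q^{-\nu}$, the Euler factor of $\E_\xi\Phi(x;zy)$ is
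\[
1+\xi_v|v|^{-1}\Big(\sum_ix_{i,v}-\sum_j(zy_j)_v\Big)+O(|v|^{-1-2\nu}).
\]
Factor out $\prod_iZ(\xi x_i/q)\prod_jZ(\xi zy_j/q)^{-1}$. We see that $\E_\xi\Phi$ is
$\prod_i(1-\xi x_i)^{-1}$ times a bounded holomorphic function on this polydisc. For
$a\ge1$, partial fractions in $\xi$ give
\[
\frac{\Delta(x)}{\prod_i(1-\xi x_i)}=\sum_i\frac{\Delta_i(x)}{1-\xi x_i}
\]
with fixed polynomials $\Delta_i$. Each term has a pole in only one variable. Hence
$\E_\xi[P_{\mathbf n,n}]\ll q^{2\nu N}r^{N/2}$, and this also holds for $a=0$. The
integral is therefore $\ll q^{2\nu N-N/8}$.
\end{proof}

\begin{proof}[Proof of Theorem 1]
Put $N_0=(2-a/2-\epsilon/2)N$. Let $W(n)\in[0,1]$ be a fixed smooth function of $n/N$,
equal to $1$ for $n\le N_0$ and to $0$ for $n\ge N_0+\epsilon N/4$. For a function
$f(x;y)$, let $f^W=\sum_nW(n)f_n$, where $f(x;zy)=\sum_nf_nz^n$. We compare in turn
$\av\Phi$, $\av{\Phi^W}$, $R^W$ and $R$.

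Let $r=q^{(1-\epsilon/4)\beta}$. Then
\[
\Phi-\Phi^W=\oint_{|z|=r}\Phi(x;zy)\widetilde W(z),\qquad
\widetilde W(z)=\sum_n(1-W(n))z^{-n}.
\]
On this circle $N|z-1|\gg1$. Summing by parts $B$ times gives
$\widetilde W(z)\ll_Br^{-N_0}N(1+N|z-1|)^{-B}$. The point $(x;zy)$ satisfies (1) with a
smaller $\epsilon$. Replacing $y$ by $zy$ changes $\sigma_n$ by $O(\min\{1,n|z-1|\})$, so
$\cM(x;zy)\ll\cM(x;y)(1+N|z-1|)^C$. Taking $B\ge C+2$, Theorem 2 yields
\[
\av{|\Phi-\Phi^W|}\ll\cM(x;y)r^{-N_0}\le\cM(x;y)q^{-(2-a/2-\epsilon)\beta N}.\tag{14}
\]

Next, let $x$ vary over the polydisc of radius $1/N$ about the given point. By the
functional equation, the value of $P_{\mathbf n,n}$ at each $F$ changes sign when one
$n_i$ is replaced by $N+2a-n_i$. Therefore
\[
\Delta(x)\av{\Phi^W}=\sum_{J\subseteq\{1,\dots,a\}}\ \sum_nW(n)\sum_{n_1,\dots,n_a<N/2+a}
\av{P_{\mathbf n,n}}\,(x^J)^{\mathbf n}\prod_{i\in J}(-x_i^{N+2a}).
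\]
There are $N^{O(1)}$ terms, and all the monomials are bounded. So Lemma 6 allows us to
replace $\av{P_{\mathbf n,n}}$ by $\E[P_{\mathbf n,n}]$. This is the corresponding
coefficient of $\Delta(x)G(x;zy)$, and by Lemma 1 it is
$\ll N^Cq^{-(1/4-\epsilon/2)\sum n_i}$. The terms with $J\not\subseteq I$ contain a factor
$O(q^{-\epsilon N/2})$ and may be dropped. For $J\subseteq I$, the coordinates of $x^J$
have modulus at most $q^{1/4-\epsilon+o(1)}$. We may therefore extend the sum to all
$\mathbf n$ at a cost $O(q^{-\epsilon N/5})$. By (3), the result is $\Delta R^W$. Lemmas 0
and 1 now give
\[
\av{\Phi^W}=R^W+O(q^{-\delta N}).
\]

Finally, let $\beta'$ be the minimum of $1/8$ and the numbers $(\beta_j+\beta_{j'})/2$ with
$j<j'$. By Lemma 1, the coefficient of $z^n$ in $R(x;zy)$ is $\ll(N+n)^Cq^{-\beta'n}$. By
(1) we have $\beta'\gg N^{-1/2}$, so $R-R^W\ll N^Cq^{-\beta'N_0}$. If $\beta'=1/8$, this is
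$O(q^{-\delta N})$. Otherwise $\beta'\ge\beta$. The spare factor $q^{-\epsilon\beta'N/2}$
then absorbs every power of $N$, so $R-R^W$ is bounded by the right side of (14).
\end{proof}

The Corollary follows by taking $s_0=3/4$ and a smaller $\epsilon$. Indeed, for real
arguments and $a=b=1$ we have $G=\Gamma(s,t)$ and
$\cM=\exp\sum_{n\le N}(x^{2n}-x^ny^n)/n\ll1+\beta N$. For $a=0$ and $b=1$ we have
$G=\cM=1$.

Farther from the critical line the saving can be made explicit. The next estimate is at
least as strong as the error terms in Theorems 1--3 of \cite{Th}, up to a factor
$q^{O(\epsilon m)}$.

\begin{proposition}
Let $a$ and $b$ be arbitrary, and let $\epsilon<\gamma\le1/2$. If all $s_i$ and $t_j$ have
real part at least $1/2+\gamma$, then $\av{\Phi(x;y)}=G(x;y)+O(q^{-(\gamma-2\epsilon)N})$.
\end{proposition}

\begin{proof}
Let $\Phi_n$ be the part of $\Phi$ of degree $n$. By Lemma 2,
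$\|\Phi_n\|\ll q^{o(N)-(\gamma-\epsilon)n}$. This disposes of the terms $n>N$ on both
sides, since $\chi_F$ and $\fa\mapsto\E X_\fa$ lie in $\mathcal H$. For $n\le N$, apply
Proposition 2 and (7) with $r=q^{\gamma-\epsilon}$. On that circle the Euler product
$\E_\xi\Phi$ converges absolutely, so $\E_\xi\Phi_n\ll1$.
\end{proof}

\begin{proof}[Proof of Theorem 3]
Let $F_0$, $Q$ and $\mu$ be as in Lemma 5, with $k\to\infty$.

(i) For large $k$ the genus of $F_0$ exceeds $g$. So $F_1=KF_0$ is a quadratic extension of
$K$ with field of constants $\fq$. Let $m$ be its genus. The defining equation shows that
its conductor has degree at most $e(Q+2)$, and therefore $Q-O(1)\le N\le eQ+O(1)$. In
particular $\mu=o(N)$ and $N^\mu\ge q^{N/(2e)-o(N)}$.

Put $z_0=1$ if $q$ is odd and $z_0=\exp(\pi i/(2k))$ if $q$ is even. Since $L_{F_0}$ divides
$L_{F_1}$, the polynomial $\cL_{F_1}$ vanishes to order at least $\mu-2g$ at $z_0$. Let
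$r=q^{-N^{-\theta}}$ and fix $0<\rho<1$. For $|\omega|=1$ and $r\ge\rho$ we have
$|1-r\omega|\le\rho^{-1/2}|1-\rho\omega|$. Hence
\[
|\cL_{F_1}(rz_0)|\le\Big(\frac{1-r}{1-\rho}\Big)^{\mu-2g}\rho^{-N/2}\,|\cL_{F_1}(\rho z_0)|.
\]
By Lemma 2, both $|\cL_{F_1}(\rho z_0)|$ and $1/\cL_{F_1}(x_i)$ are at most $q^{o(N)}$. Since
$\rho$ may be taken arbitrarily close to $1$, we get
$|\cL_{F_1}(rz_0)|^{-1}\ge q^{(\theta/(2e)-o(1))N}$.

Take all $y_j=r$ if $q$ is odd. If $q$ is even, take half of them equal to $rz_0$ and half
equal to $r\overline{z_0}$. Then $\Phi(x;y)>0$ for every $F\in\mathcal F$. As
$\mathcal N\asymp q^N$, the single field $F_1$ gives the stated lower bound. The bound for
$R$ follows from Lemma 1.

(ii) Let $m$ be the genus of $F_0$, so that $N=2k\mu$ and $q^N=Q^{2\mu}$. Put $n=NQ$, and
let $h_n(F)\in\mathbb R$ be the coefficient of $z^n$ in $1/\cL_F(z)$. By Lemma 5,
\[
|h_n(F_0)|=\binom{\mu Q+\mu-1}{\mu-1}\ge\frac{(\mu Q)^{\mu-1}}{(\mu-1)!}=Q^\mu e^{(1-o(1))\mu},
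\qquad\cL_{F_0}(x_i)=e^{o(\mu)}.
\]
The coefficient of $y_1^ny_2^n$ in $\av\Phi$ is $\av{h_n^2\prod_i\cL_F(x_i)}$. All its terms
are non-negative, so it is at least $e^{(2-o(1))\mu}$. By Lemma 1, the same coefficient of
$R$ is $\ll N^{O(1)}$. Since $\mu\asymp N/\log N$ and $Q\le N+1$, Cauchy's estimate gives,
for large $k$,
\[
\max_{|y_1|=|y_2|=q^{-A/N}}|\av\Phi-R|\ge e^\mu q^{-2AQ}\ge q^{-2AN}.\qedhere
\]
\end{proof}

Finally, the theorems remain true for the hyperelliptic ensemble $Y^2=D(T)$ over $\fq(T)$,
where $q$ is odd and $D$ is monic and square-free of degree $2m+1$. One omits the Euler
factor at $\infty$ from $G$. To see this, rescale $T$: averaging over this ensemble is the
same as averaging over the $F\in\mathcal F$ that ramify at $\infty$. Theorem 2 passes to
this subfamily by positivity. In the proof of Theorem 1 one inserts the weight
$1-X_\infty^2$, which changes a single Euler factor. The field $F_0$ belongs to the
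ensemble, so the proof of Theorem 3 is unchanged. In particular,
\cite[Conjecture 1.2]{BFK} is false for three or more factors in the denominator.

\end{document}
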